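# Nonlinear instability of discrete breathers at energy extrema in $\phi^4$ and related models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy criterion for discrete breathers relates exponential instability to the slope of the energy–frequency curve $H(\omega)$. It is a spectral statement, and it is silent at the critical points of $H$, where energy thresholds occur. We prove that a nonresonant, nondegenerate breather at a quadratic extremum of $H$ is orbitally unstable. This holds in any dimension, at any coupling and for any analytic potential, with no assumption on the rest of the Floquet spectrum. Extrema of higher order are covered when the unit multiplier has multiplicity four. The instability is carried by an exponentially localized solution that leaves the breather at an algebraic rate. We deduce a nonlinear form of the energy criterion that includes its marginal case. Finally, we prove that the weakly coupled hard and soft $\phi^4$ lattices in two and three dimensions have a one-site breather at an energy minimum, and that this breather is spectrally stable but nonlinearly unstable.

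## 1 A brief account of the energy criterion: origin, limitations and related work

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. MacKay and Aubry [2] constructed them by continuation from the anti-continuous limit, and their linear stability is governed by Floquet theory [3]. Nonlinear stability is much less understood. The asymptotic stability theorem of Bambusi [4], for instance, requires weak coupling and a very flat anharmonic term.

The review of Cuevas-Maraver and Kevrekidis [1] centers on two instability mechanisms. The first is the energy criterion of [5]: breathers are exponentially unstable if $H'(\omega)<0$ in a hard potential, or if $H'(\omega)>0$ in a soft one. It rests on an expansion of the multipliers near a zero of $H'$, with the sign supported by asymptotics and numerics. The second is a nonlinear instability due to an internal mode whose Krein signature is opposite to that of the phonons [6].

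Neither mechanism decides what happens at $H'(\omega)=0$. These points matter because breather families in two and three dimensions typically have an energy minimum [7, 8, 9], which was identified in [7] as a saddle-center bifurcation.

For standing waves, the corresponding marginal case of the Vakhitov–Kolokolov criterion was treated by Comech and Pelinovsky [10], and later by Ohta [11] and Maeda [12]. Their proofs use a conserved charge and spectral hypotheses on the remaining directions. A Klein–Gordon lattice has no such charge. In finite dimensions, degenerate fixed points and their asymptotic orbits have a long history [13, 14, 15, 16]. A breather differs in having phonon arcs on the unit circle, so the critical modes cannot be separated by a finite-dimensional center manifold.

Here we settle the marginal case under the hypotheses stated in Section 3. We write the escaping orbit as a Laplace integral, a device used by Gelfreich and Sauzin [17], following Écalle, for a parabolic point of the Hénon map. This representation involves the resolvent of the monodromy operator only on the real half-line $(1,\infty)$. The phonon arcs therefore play no role, and no dispersive estimate or Fermi golden rule is needed.

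## 2 The Klein–Gordon lattice and its breather families

For $n\in\mathbb Z^d$, let $|n|$ be the $\ell^1$ norm and $(\mathcal Su)_n=\sum_{|n'-n|=1}u_{n'}$. We consider

$$\ddot u_n+V'(u_n)=C(\mathcal Su-2d\,u)_n,\qquad C\ge0,\tag{1}$$

with $V$ real analytic, $V(0)=V'(0)=0$ and $V''(0)=1$. The conserved energy is

$$H=\sum_n\Big(\tfrac12\dot u_n^2+V(u_n)\Big)+\frac C2\sum_{\rm bonds}(u_n-u_{n'})^2 .$$

The $\phi^4$ potential is $V=u^2/2+su^4/4$. It is hard for $s=1$ and soft for $s=-1$.

Let $X_\alpha$ be the space of $y=(u,\dot u)$ with $e^{\alpha|n|}y_n\in\ell^2$, and put $X=X_0$. For $\alpha\geq0$, the vector field $Y$ of (1) and its local flow $\Phi_t$ are analytic on $X_\alpha$. The flow preserves the form $\Omega((u,v),(u',v'))=\langle u,v'\rangle-\langle v,u'\rangle$, and $\Omega(Y(y),\cdot)=dH(y)$.

A *breather* is a nonconstant periodic orbit $\Gamma\subset X$ of period $T=2\pi/\omega$. For $y_0\in\Gamma$, its monodromy operator is $\mathcal F=D\Phi_T(y_0)$. We call the breather *regular* if it satisfies the two standing assumptions of [5]:

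- **(R1)** No integer multiple of $\omega$ lies in the phonon band $[1,\sqrt{1+4dC}]$.
- **(R2)** $\ker(\mathcal F-1)$ is spanned by the phase mode $Y_0=Y(y_0)$.

Regular breathers form analytic families in $(\omega,C)$, as recalled in Section 3.1. We write $H(\omega)$ for their energy at fixed $C$.

A breather is *fundamental* if a path of regular breathers joins it to a one-site breather at $C=0$. We then let $\sigma$ be the sign of $H'$ at that endpoint. Thus $\sigma=1$ for hard oscillators and $\sigma=-1$ for soft ones.

A breather is *orbitally stable* if every solution starting close enough to $\Gamma$ in $X$ stays in a prescribed neighborhood of $\Gamma$ for all $t\ge0$.

## 3 Stability of discrete breathers

This section proves the two general results. We state them first and then treat the Floquet theory, the linear criterion and the nonlinear construction in turn.

**Theorem 1.** *Let $\Gamma$ be a regular breather of frequency $\omega_0$, with $H'(\omega_0)=0$ and $H$ not constant. Let $k\ge2$ be the order of the first nonzero derivative of $H$ at $\omega_0$. Let $m+2$ be the algebraic multiplicity of the multiplier $1$. Assume one of the following:*

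- *(a) $k=2$;*
- *(b) $m=2$ and $H$ has an extremum at $\omega_0$;*
- *(c) $m=2$ and $\omega_0$ is a limit of frequencies at which the family has a real multiplier larger than $1$.*

*Then $\Gamma$ is orbitally unstable. More precisely, for some $\alpha>0$ there is a solution $y(t)\in X_\alpha\setminus\Gamma$, $t\le0$, of energy $H(\omega_0)$, that converges to $\Gamma$ in $X_\alpha$ as $t\to-\infty$. If $\Gamma$ has no real multiplier larger than $1$, then in both $X$ and $X_\alpha$*

$$\operatorname{dist}(y(t),\Gamma)\asymp|t|^{-\gamma}\quad(t\to-\infty),\qquad \gamma=\frac m{k-1}.\tag{2}$$

**Theorem 2 (nonlinear energy criterion).** *Let $\Gamma$ be a fundamental breather of frequency $\omega_0$, with $H$ not constant. If $H'(\omega_0)=H''(\omega_0)=0$, assume that the multiplier $1$ has multiplicity four. If $\Gamma$ is orbitally stable, then $\sigma H$ is strictly increasing on a neighborhood of $\omega_0$.*

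### 3.1 Floquet analysis

**Lemma 1.** *Assume (R1). For small $\alpha>0$, $\Gamma\subset X_\alpha$. On both $X$ and $X_\alpha$, the operator $\mathcal F-\mu$ is Fredholm of index zero for $\mu\ge1$. The spectrum in $[1,\infty)$ consists of finitely many eigenvalues, whose generalized eigenspaces are finite-dimensional and the same in both spaces.*

*Proof.* Let $\mathcal F_0$ be the time-$T$ map of (1) linearized at $u=0$. By (R1), its spectrum on $X$ consists of two arcs that avoid $[1,\infty)$. Conjugation by the weight changes $\mathcal F_0$ by $O(\alpha)$ in norm, so the spectrum on $X_\alpha$ also avoids $[1,\infty)$ for small $\alpha$.

Adding a potential that tends to zero as $|n|\to\infty$, uniformly in $t$, changes the time-$T$ map by a compact operator on both spaces. Since $X_\alpha$ is dense in $X$, an operator that is Fredholm of index zero on both has the same kernel on both.

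Apply this first with the potential $V'(u_n)/u_n-1$, whose time-$T$ map fixes $y_0$. This gives $y_0\in X_\alpha$. Then apply it with $V''(u_n)-1$ to the powers of $\mathcal F-\mu$. The analytic Fredholm theorem gives the remaining claims. ∎

For the rest of Section 3 we work in $X_\alpha$. Choose $b$ with $dH(y_0)b=1$, and put

$$E=\{\xi:\Omega(Y_0,\xi)=\Omega(b,\xi)=0\},\qquad \Sigma=y_0+\mathbb Rb+E .$$

Then $X_\alpha=\mathbb RY_0\oplus\mathbb Rb\oplus E$, and $\Omega$ is weakly nondegenerate on $E$.

Label points of the section $\Sigma$ near $y_0$ by their component $z\in E$ and by $h=H-H(y_0)$. The return map takes the form $(z,h)\mapsto(f_h(z),h)$ with $f$ analytic. Since $\Omega(b,E)=0$, each $f_h$ preserves the constant form $\Omega|_E$. Put

$$A=Df_0(0),\qquad w=\partial_hf_h(0)|_{h=0}.$$

The operator $\mathcal F$ is block triangular with diagonal blocks $1,A,1$. Hence $A$ carries all the multipliers except two copies of $1$.

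By (R2) and Lemma 1, the range of $\mathcal F-1$ is $\ker dH(y_0)$. The implicit function theorem therefore solves $\Phi_T(y)-y=\nu b$ for $(y,\nu)\in\Sigma\times\mathbb R$, analytically in $(\omega,C)$. Conservation of energy forces $\nu=0$. This gives the breather family, with coordinates $(z(\omega),h(\omega))$.

Differentiation gives $(\mathcal F-1)\partial_\omega y=(T/\omega)Y_0$, so $\partial_\omega y\neq0$. A vector $\xi$ tangent to $\Sigma$ is fixed by the linearized return map exactly when $(\mathcal F-1)\xi\in\mathbb RY_0$. By (R2), it is then a multiple of $\partial_\omega y$. In coordinates,

$$(1-A)\xi=w\eta\iff(\xi,\eta)\in\mathbb R\,(\partial_\omega z,H').\tag{3}$$

In particular, $1-A$ is invertible if $H'\ne0$.

Now suppose $H'(\omega_0)=0$. By (3), $\ker(1-A)$ is spanned by $\xi_0=\partial_\omega z$, and $w\notin\operatorname{Ran}(1-A)$. The nonzero functional $\Omega(\xi_0,\cdot)$ vanishes on this range, which has codimension one. Hence

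$$\Omega(\xi_0,w)\ne0.\tag{4}$$

Choose a bounded functional $\ell$ with $\ell(\xi_0)=1$, and parametrize the family by $x=\ell(z(\omega))=\omega-\omega_0+O((\omega-\omega_0)^2)$. Then

$$h(x)=ax^k+O(x^{k+1}),\qquad a=H^{(k)}(\omega_0)/k!.$$

The bordered operator

$$B(p)(\xi,\eta)=\big((e^p-A)\xi-w\eta,\ \ell(\xi)\big)$$

is invertible at $p=0$, and hence for small $p$. It remains invertible when $A,w$ are replaced by the derivatives $A_x,w_x$ of $f$ at $(z(x),h(x))$. We can thus define analytic functions $\zeta(x,p)$ and $D(x,p)$ by

$$(e^p-A_x)\zeta=w_xD,\qquad \ell(\zeta)=1.\tag{5}$$

By the Schur complement formula, $p$ is a zero of $D(x,\cdot)$ of order $j$ exactly when $e^p$ is an eigenvalue of $A_x$ of algebraic multiplicity $j$.

**Lemma 2.** *There is $M\ne0$ such that*

$$D(0,p)=Mp^m+O(p^{m+1}),\qquad D(x,0)=h'(x),\qquad \partial_pD(x,0)=O(x^{k-1}).$$

*In particular, $m\ge2$.*

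*Proof.* The first formula is the statement on multiplicities. The second follows by differentiating $z(x)=f_{h(x)}(z(x))$.

For the third, let $\zeta_0,\zeta_1,D_1$ denote $\zeta,\partial_p\zeta,\partial_pD$ at $p=0$. By (5),

$$A_x\zeta_0=\zeta_0-h'w_x,\qquad A_x\zeta_1=\zeta_1+\zeta_0-D_1w_x .$$

The identity $\Omega(A_x\zeta_0,A_x\zeta_1)=\Omega(\zeta_0,\zeta_1)$ then gives $D_1\Omega(\zeta_0,w_x)=O(h')$. Now use (4). ∎

### 3.2 Linear stability. The sign in the energy criterion

The next lemma is a parity argument of the kind familiar from Evans function theory [18]. It fixes the sign in the criterion of [5].

**Lemma 3.** *Let $r$ be the number of multipliers of a fundamental breather in $(1,\infty)$, counted with algebraic multiplicity. If $H'\neq0$, then $(-1)^r\operatorname{sgn}H'=\sigma$.*

*Proof.* Near a regular breather with $H'\neq0$, no eigenvalue of $A$ passes through $1$. Nonreal eigenvalues come in conjugate pairs, so the parity of $r$ is locally constant.

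Near a breather with $H'=0$, define $D$ by (5), allowing $C$ to vary as well. Fix a small $\rho>0$ such that $D(p)\ne0$ for $0<|p|\le\rho$ at the base point. For nearby breathers, the number of multipliers in $(e^\rho,\infty)$ has constant parity, and $D(\rho)$ has constant sign. When $H'\ne0$, the number in $(1,e^\rho)$ is even exactly when $D(0)D(\rho)>0$. Moreover, $D(0)$ has the sign of $H'$.

Thus every regular breather has a neighborhood in which $(-1)^r\operatorname{sgn}H'$ takes only one value on the set $\{H'\neq0\}$. By analyticity, this set is dense near a path starting at the one-site breather. At that endpoint, $r=0$ and $\operatorname{sgn}H'=\sigma$. ∎

### 3.3 Nonlinear stability

We now construct the escaping orbit. Informally, the position $x$ along the family obeys $Mx^{(m)}+ax^k=0$, which has the solution $x=c|\tau|^{-\gamma}$ for $\tau<0$, provided that

$$c^{k-1}=-M(\gamma)_m/a,\qquad (\gamma)_m=\gamma(\gamma+1)\cdots(\gamma+m-1).\tag{6}$$

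**Proposition 4.** *Assume the hypotheses of Theorem 1, and that $A$ has no spectrum in $(1,\infty)$. Then (6) has a real solution $c$. Moreover, there are $\beta>\gamma$ and a function $Z(\tau)\in E$, defined for all sufficiently negative $\tau$, such that*

$$Z(\tau+1)=f_0(Z(\tau)),\qquad Z(\tau)=c|\tau|^{-\gamma}\xi_0+O(|\tau|^{-\beta}).\tag{7}$$

*Proof.* In cases (a) and (b), $k-1$ is odd, so (6) has a real solution. In case (c), the real multipliers must tend to $1$, because $A$ has no spectrum in $(1,\infty)$. Hence $D(x_j,p_j)=0$ along a sequence $(x_j,p_j)\to0$ with $x_j\neq0$ and $p_j>0$. Lemma 2 gives

$$D(x,p)=(1+o(1))\,kax^{k-1}+(1+o(1))\,Mp^2 .$$

So $ax_j^{k-1}$ and $M$ have opposite signs, and (6) again has a real solution.

*Step 1: reduction to a scalar equation.* Write $f_h(z)=Az+wh+N(z,h)$. Here $N=\sum_{i\ge2}N_i$, with symmetric $i$-linear maps satisfying $\|N_i\|\le K^i$. We seek

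$$Z(\tau)=\int_0^\infty e^{p\tau}\hat Z(p)\,dp.$$

Products become convolutions, and we write $N_*$ for the resulting series. We temporarily let the energy depend on $\tau$, and consider

$$(e^p-A)\hat Z-w\hat h=N_*(\hat Z,\hat h),\qquad \ell(\hat Z)=\hat x .\tag{8}$$

The goal is to choose the scalar function $\hat x$ so that $\hat h=0$.

Fix $\rho_0>0$ such that $B(p)$ is invertible on $[0,\rho_0]$. For $p_i\ge0$ with $p=p_1+\dots+p_j\le\rho_0$, define smooth symmetric kernels with values in $E\times\mathbb R$ by

$$W_1=B(p)^{-1}(0,1),\qquad W_j=B(p)^{-1}\Big(\operatorname{Sym}\sum_{i\ge2}\ \sum_{j_1+\dots+j_i=j}N_i(W_{j_1},\dots,W_{j_i}),\ 0\Big).$$

In each term, the arguments $p_1,\dots,p_j$ are distributed among the factors, and Sym averages over their permutations. After enlarging $K$, the norms of the $W_j$ are majorized by the Taylor coefficients of the analytic solution of $v(t)=Kt+K\sum_{i\ge2}(Kv(t))^i$, $v(0)=0$. Hence $\|W_j\|\le R^j$ for some $R$.

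Put

$$W_j[\hat x](p)=\int_{p_1+\dots+p_j=p}W_j(p_1,\dots,p_j)\,\hat x(p_1)\cdots\hat x(p_j)\,dp_1\cdots dp_{j-1}.$$

Let $e_\gamma(p)=p^{\gamma-1}/\mathit\Gamma(\gamma)$, where $\mathit\Gamma$ is Euler's function, so that $e_\gamma*e_{\gamma'}=e_{\gamma+\gamma'}$. If $|\hat x|\le c_1e_\gamma$, then $\|W_j[\hat x]\|\le(Rc_1)^je_{j\gamma}$. The series $(\hat Z,\hat h)=\sum_jW_j[\hat x]$ therefore converges absolutely, and by construction it solves (8).

Let $K_j$ be the scalar component of $W_j$. The same recursion solves (8) when $\hat x$ is the small measure $x\delta_0+\epsilon\delta_p$. At order zero in $\epsilon$, (8) is then the fixed point equation $z=f_h(z)$, $\ell(z)=x$. At order one it is (5). By uniqueness,

$$\sum_jK_j(0,\dots,0)x^j=h(x),\qquad \sum_jjK_j(p,0,\dots,0)x^{j-1}=D(x,p).$$

For $2\le j<k$, Lemma 2 and symmetry show that $K_j$ and its gradient vanish at the origin. Such $j$ exist only when $m=2$. Consequently,

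$$K_1=Mp^m+O(p^{m+1}),\qquad K_j=O(p^m)\quad(2\le j<k),\qquad K_k=a+O(p).\tag{9}$$

*Step 2: solution for small $p$.* After division by $Mp^m$, the equation $\hat h=0$ becomes

$$\hat x+\frac aM\,p^{-m}\hat x^{*k}+\mathcal R(\hat x)=0.\tag{10}$$

Let $\nu=\min(1,\gamma)$. By (9) and the identity $k\gamma=\gamma+m$, we have $\mathcal R(\hat x)=O(p^{\gamma+\nu-1})$ whenever $\hat x=O(p^{\gamma-1})$. By (6), the first two terms of (10) cancel for $\hat x=ce_\gamma$.

Take $\beta=\gamma+\varepsilon$ with $0<\varepsilon<\nu$, and $\rho\le\min(1,\rho_0)$. Write $\hat x=ce_\gamma+v$, and use the norm $\|v\|=\sup_{0<p\le\rho}p^{1-\beta}|v(p)|$. Since $(k-1)\gamma=m$, equation (10) becomes

$$\mathcal Lv:=v-k(\gamma)_m\,p^{-m}e_m*v=\mathcal Q(v).$$

Here $-\mathcal Q$ is the sum of $\mathcal R$ and the terms of $(a/M)p^{-m}\hat x^{*k}$ of degree at least two in $v$.

On the unit ball, the latter terms are $O(p^{\beta+\varepsilon-1})$. Replacing one factor at a time by a difference gives the corresponding Lipschitz bounds. Thus, on that ball,

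$$\|\mathcal Q(v)\|\lesssim\rho^\varepsilon+\rho^{\nu-\varepsilon},\qquad \|\mathcal Q(v)-\mathcal Q(\tilde v)\|\lesssim\rho^\varepsilon\|v-\tilde v\|.\tag{11}$$

We claim that $\mathcal L$ has a right inverse bounded independently of $\rho$. Given $q$ with $\|q\|<\infty$, consider the Euler equation

$$p^mG^{(m)}-k(\gamma)_mG=p^mq .$$

In the variable $\log p$ it has constant coefficients. Choose $\varepsilon$ so that no characteristic root has real part $\beta+m-1$, and extend $q$ by zero beyond $\rho$. Convolution with the Green function adapted to this exponential weight gives a real solution with

$$|G^{(i)}(p)|\lesssim\|q\|\,p^{\beta+m-1-i},\qquad 0\le i\le m.$$

The derivatives of order below $m$ vanish at $p=0$. So $v=G^{(m)}$ satisfies $G=e_m*v$ and $\mathcal Lv=q$, which proves the claim.

By (11), the contraction principle now solves (10) for small $\rho$. Since $W_1(p)=(\xi_0,0)+O(p)$, we obtain $\hat Z_0$ on $(0,\rho]$ with

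$$(e^p-A)\hat Z_0=N_*(\hat Z_0,0),\qquad \hat Z_0=c\,e_\gamma\,\xi_0+O(p^{\beta-1}).\tag{12}$$

*Step 3: continuation to all $p$.* Extend $\hat Z_0$ by zero, and seek $\hat Z=\hat Z_0+\hat Z_1$ with

$$\hat Z_1=\mathbf 1_{p>\rho}\,(e^p-A)^{-1}N_*(\hat Z_0+\hat Z_1,0).\tag{13}$$

The resolvent is uniformly bounded for $p\ge\rho$. The norm of $L^1(e^{-\tau_0p}dp)$ is submultiplicative under convolution, and the norm of $\hat Z_0$ tends to zero as $\tau_0\to\infty$. As $N$ is at least quadratic, (13) is a contraction on a small ball when $\tau_0$ is large.

The function $\hat Z_1$ does not affect convolutions on $(0,\rho]$. Therefore $e^p\hat Z=A\hat Z+N_*(\hat Z,0)$ on the whole half-line. Taking the Laplace transform gives the first identity in (7) for $\tau\le-\tau_0-1$. The second follows from (12), because the range $p>\rho$ contributes an exponentially small term. ∎

### 3.4 Dynamics

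*Proof of Theorem 1.* Suppose first that $A$ has spectrum in $(1,\infty)$. Let $\mu$ be the largest such eigenvalue, with eigenvector $Z_1$. The operators $(\mu^j-A)^{-1}$, $j\ge2$, are uniformly bounded. Thus Lyapunov's series $Z(\tau)=\sum_{j\ge1}\mu^{j\tau}Z_j$ for $Z(\tau+1)=f_0(Z(\tau))$ is determined recursively. It converges for sufficiently negative $\tau$ by the majorant of Step 1. This construction does not use $H'(\omega_0)=0$.

If $A$ has no spectrum in $(1,\infty)$, take $Z$ from Proposition 4.

In both cases, the points $(Z(j),0)\in\Sigma$, for large negative integers $j$, are successive returns of one solution $y(t)$ of energy $H(\omega_0)$. Their times satisfy $t_j/j\to T$. Since $\Gamma$ crosses $\Sigma$ transversally, $\operatorname{dist}(y(t_j),\Gamma)\asymp\|Z(j)\|$ in either norm. Near $\Gamma$, the flow and its inverse are uniformly Lipschitz over times at most $2T$. This proves the convergence and, in the second case, (2).

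Translate time so that $t=0$ is one of the returns. The data $y(t_j)$ are arbitrarily close to $\Gamma$, and each evolves to the same point $y(0)\notin\Gamma$. Hence $\Gamma$ is orbitally unstable. ∎

The unstable perturbations are small even in the weighted norm, while the eventual departure is visible in the supremum norm. In the generic case $k=m=2$, such a perturbation of size $\delta$ reaches a fixed distance in time $O(\delta^{-1/2})$.

*Proof of Theorem 2.* Suppose that $\sigma H$ is not strictly increasing near $\omega_0$. Let $k\geq1$ be the order of its first nonzero derivative there.

If $k$ is even, Theorem 1(a) or (b) applies. If $k$ is odd, then $\sigma H'<0$ in a punctured neighborhood of $\omega_0$, and also at $\omega_0$ when $k=1$. By Lemma 3, these breathers have a real multiplier larger than $1$. For $k=1$, Lyapunov's series gives instability. For $k\ge3$, Theorem 1(c) applies. ∎

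## 4 Threshold breathers of the $\phi^4$ lattice

Energy minima of the two-dimensional $\phi^4$ lattice are displayed numerically in [1]. At weak coupling, we can prove that such a minimum exists and verify every hypothesis of Theorem 1.

**Theorem 3.** *Let $d\in\{2,3\}$ and $V=u^2/2+su^4/4$ with $s=\pm1$. For every sufficiently small $C>0$, the family of fundamental breathers contains a breather at which $H(\omega)$ has a strict local minimum, with the following properties:*

1. *Its whole Floquet spectrum lies on the unit circle, and the multiplier $1$ has multiplicity four.*
2. *Every internal mode has the Krein signature of the phonons in the same half of the circle.*
3. *It is orbitally unstable, and (2) holds with $\gamma=2/(k-1)$, where $k$ is the order of the minimum.*

Thus this instability is caused by neither of the mechanisms of [5, 6].

### 4.1 The discrete nonlinear Schrödinger limit

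Put $\lambda_0=4.6$ for $d=2$ and $\lambda_0=6.5$ for $d=3$.

**Lemma 5.** *For $\lambda\ge\lambda_0$, the equation $(\lambda-\mathcal S)\varphi=\varphi^3$ has an analytic family of positive $\ell^2$ solutions, with $\varphi/\sqrt\lambda\to\delta_0$ as $\lambda\to\infty$. The operator $L_+=\lambda-\mathcal S-3\varphi^2$ is invertible and has exactly one negative eigenvalue. The power $P(\lambda)=\|\varphi\|^2$ satisfies $P'(\lambda_0)<0$.*

*Proof.* Write $\varphi=\sqrt g\,\psi$ with $\psi_0=1$. All sequences below are invariant under the lattice symmetries fixing the origin. If $\eta$ is the value of $\psi$ at $|n|=1$, the equations are

$$(\lambda-\mathcal S)\psi=g\psi^3\quad(n\ne0),\qquad g+2d\eta=\lambda.\tag{14}$$

Let $\mathcal S_D$ be the restriction of $\mathcal S$ to $\ell^2(\mathbb Z^d\setminus\{0\})$, and let $\mathbf j$ be the indicator of $\{|n|=1\}$.

*Upper bound.* We give a sequence $\bar\psi$, with $\bar\psi_0=1$, such that

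$$(\lambda_0-\mathcal S)\bar\psi>g_0\bar\psi^3\qquad(n\ne0).\tag{15}$$

For $d=2$, take $g_0=3.35$. Let $\bar\psi$ equal $0.42$, $0.2505$, $0.18$ at $(1,0)$, $(1,1)$, $(2,0)$, and $0.129\cdot0.6^{|n|-3}$ for $|n|\ge3$. The two sides of (15) are:

| site | (1,0) | (1,1) | (2,0) | (2,1) | (3,0) |
|---|---|---|---|---|---|
| left side | 0.251 | 0.0543 | 0.021 | 0.0081 | 0.1812 |
| right side, at most | 0.249 | 0.053 | 0.020 | 0.0072 | 0.0072 |

A site has at most $d$ neighbors closer to the origin. So for $|n|\ge4$ the left side is at least $0.066\,\bar\psi$, and the right side is at most $0.021\,\bar\psi$.

For $d=3$, take $g_0=5.2$. Let $\bar\psi=0.33$ for $|n|=1$ and $\bar\psi=0.19\cdot0.7^{|n|-2}$ for $|n|\ge2$. For $|n|=1,2$, the left sides are at least $0.195$ and $0.043$, and the right sides are at most $0.187$ and $0.036$. For $|n|\ge3$, the corresponding bounds are $0.114\,\bar\psi$ and $0.092\,\bar\psi$.

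Since $\bar\psi\le1/2$ off the origin, $\bar\psi$ is a strict supersolution of the first equation in (14) whenever

$$\lambda\ge\lambda_0,\qquad 0\le g\le\bar g(\lambda):=g_0+4(\lambda-\lambda_0).$$

Monotone iteration gives a minimal positive solution $\psi\le\bar\psi$, nondecreasing in $g$.

Let $L_D=\lambda-\mathcal S_D-3g\psi^2$. Convexity gives $L_D(\bar\psi-\psi)>0$ pointwise. The essential spectrum of $L_D$ is positive, so pairing this inequality with a possible positive ground state shows that $L_D$ is positive definite. By convexity again, any positive solution with this property is the minimal one. The implicit function theorem then shows that $\psi$ depends analytically on $(\lambda,g)$.

*Lower bound.* Let $\chi=1$ on $|n|=1$. Let $\chi$ take the following values on the listed sites and their symmetric images, and let it vanish elsewhere.

| $d=2$ | (1,1) | (2,0) | (2,1) | (3,0) | (2,2) | (3,1) | (3,2) |
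|---|---|---|---|---|---|---|---|
| $\chi$ | 0.537 | 0.344 | 0.236 | 0.111 | 0.121 | 0.084 | 0.044 |
| $\mathcal S\chi$ | 2.472 | 1.583 | 1.086 | 0.512 | 0.560 | 0.391 | 0.205 |

| $d=3$ | (1,1,0) | (2,0,0) | (1,1,1) | (2,1,0) | (2,1,1) | (2,2,0) |
|---|---|---|---|---|---|---|
| $\chi$ | 0.416 | 0.232 | 0.226 | 0.128 | 0.074 | 0.039 |
| $\mathcal S\chi$ | 2.708 | 1.512 | 1.470 | 0.835 | 0.482 | 0.256 |

Thus $\lambda_0\chi\le\mathcal S\chi$ for $|n|\ge2$. At $\lambda=\lambda_0$, the maximum principle gives $\psi\ge\eta\chi$. Using this in the equation at $|n|=1$, and also summing the squares, we obtain

$$\eta\ge\eta_-,\qquad \sum_{|n|\ge2}\psi_n^2\ge\Theta\eta^2.\tag{16}$$

Here $(\eta_-,\Theta)=(0.3125,\,2.25)$ for $d=2$ and $(0.217,\,3.35)$ for $d=3$. In both cases $g_0+2d\eta_-\ge\lambda_0$.

*The equation at the origin.* At $g=0$ we have $2d\eta=\langle\mathbf j,(\lambda-\mathcal S_D)^{-1}\mathbf j\rangle$. Also,

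$$\lambda-\mathcal S_D\le\frac{\lambda-2d}{\lambda_0-2d}\,(\lambda_0-\mathcal S_D).$$

Hence, for all admissible $g$,

$$2d\eta\ge2d\eta_-\frac{\lambda_0-2d}{\lambda-2d}\ge2d\eta_--3(\lambda-\lambda_0).$$

The strictly increasing function $g\mapsto g+2d\eta$ is therefore below $\lambda$ at $g=0$ and at least $\lambda$ at $g=\bar g(\lambda)$. This determines a continuous function $g(\lambda)$ and solves (14).

The form of $L_+$ is positive definite on sequences vanishing at the origin, and it is negative on $\varphi$. So $L_+$ is invertible with exactly one negative eigenvalue, and the family is analytic. Finally, $(\lambda-\mathcal S_D-g\psi^2)\psi=\mathbf j$ and $g\psi^2\le\lambda/4$ off the origin. Thus $\psi\to\delta_0$ and $g/\lambda\to1$ as $\lambda\to\infty$.

*The slope at $\lambda_0$.* We have $P'=-2\langle\varphi,L_+^{-1}\varphi\rangle$. It suffices to find $v\perp\varphi$ with $\langle L_+v,v\rangle<0$. Indeed, if $P'\ge0$, the form of $L_+$ would then be nonpositive on the plane spanned by $v$ and $L_+^{-1}\varphi$, which is impossible.

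Take $v_n=(\nu_n-\bar\nu)\psi_n$, where

$$\nu_n=\min(|n|,2),\qquad \bar\nu=\frac{\sum\nu_n\psi_n^2}{\sum\psi_n^2}.$$

The operator $L_-=\lambda-\mathcal S-\varphi^2$ annihilates $\psi$, so

$$\langle L_-v,v\rangle=\sum_{\rm bonds}\psi_n\psi_{n'}(\nu_n-\nu_{n'})^2=\sum_{|n|=1}\psi_n(\mathcal S\psi)_n=2d\eta^2(\lambda_0-g\eta^2).$$

Keeping only the origin in the term $-2\varphi^2$ of $L_+=L_--2\varphi^2$, we get

$$\langle L_+v,v\rangle\le2d\eta^2(\lambda_0-g\eta^2)-2g\bar\nu^2.$$

By (16), $\bar\nu\ge(2d+2\Theta)\eta^2/(1+(2d+\Theta)\eta^2)$. It is thus enough to check

$$F_1(\eta):=d\Big(\frac{\lambda_0}{\lambda_0-2d\eta}-\eta^2\Big)<F_2(\eta):=\Big(\frac{(2d+2\Theta)\eta}{1+(2d+\Theta)\eta^2}\Big)^2$$

for $\eta$ between $\eta_-$ and the value of $\bar\psi$ at $|n|=1$. On this range $F_1$ is increasing and $F_2$ is unimodal, so endpoint values give:

| $d$ | range of $\eta$ | $F_1\le$ | $F_2\ge$ |
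|---|---|---|---|
| 2 | [0.3125, 0.36] | 2.66 | 2.72 |
| 2 | [0.36, 0.42] | 2.80 | 2.85 |
| 3 | [0.217, 0.23] | 3.65 | 3.66 |
| 3 | [0.23, 0.28] | 3.811 | 3.819 |
| 3 | [0.28, 0.33] | 3.99 | 4.21 |

This proves $P'(\lambda_0)<0$. ∎

### 4.2 Weak coupling

*Proof of Theorem 3.* For small $\epsilon>0$, put

$$\omega^2=1+2dC+s\epsilon,\qquad \kappa=\frac C\epsilon=\frac1\lambda,\qquad \delta=\frac{s\epsilon}{\omega^2}.$$

Set $u_n=(-s)^{|n|}\sqrt{4\epsilon/3}\;U_n(\theta)$ with $\theta=\omega t$. Equation (1) becomes

$$U''+U=\delta\big(U-\kappa\mathcal SU-\tfrac43U^3\big).\tag{17}$$

*Existence.* We seek even $2\pi$-periodic solutions. The component orthogonal to $\cos\theta$ is eliminated by the implicit function theorem and is $O(\delta)$. After division by $\delta$, the equation for the coefficient $\Psi$ of $\cos\theta$ is

$$\Psi-\kappa\mathcal S\Psi-\Psi^3=O(\delta).$$

By Lemma 5, at $\delta=0$ this has a nondegenerate solution for every $\kappa\in[0,1/\lambda_0]$. It equals $\varphi/\sqrt\lambda$ for $\kappa>0$ and $\delta_0$ for $\kappa=0$. By compactness, (17) has an analytic family of solutions on this whole interval for small $\delta$. Condition (R1) holds because $\lambda>2d$ and $\epsilon$ is small.

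*Regularity.* Write the solution of the linearized equation as $\xi=\xi_c\cos\theta+\xi_s\sin\theta$ and vary the constants. Integration over one period gives

$$\mathcal F=1+\pi\delta JL_0+O(\delta^2),\qquad L_0=\lambda^{-1}\operatorname{diag}(L_+,L_-),$$

where $J(\xi_c,\xi_s)=(-\xi_s,\xi_c)$. The operator $L_0$ extends continuously to $\kappa=0$. Since $\mathcal F$ is symplectic and close to the identity,

$$\mathcal F=\exp(\pi\delta JL),\qquad L=L^*=L_0+O(\delta).$$

Because $L_-\varphi=0$ and $\varphi>0$, zero is the simple lowest eigenvalue of $L_-$. So $L_0$ has one negative eigenvalue, one zero eigenvalue, and otherwise positive spectrum, with gaps uniform in $\kappa$.

It follows that $L$ has one negative eigenvalue, one small eigenvalue, and otherwise positive spectrum. The phase mode lies in $\ker(\mathcal F-1)=\ker L$, so the small eigenvalue is zero and (R2) holds. Letting $\kappa$ decrease to zero shows that these breathers are fundamental.

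*The energy minimum.* Fix $C$, so that $\epsilon=C\lambda$. Evaluating the energy at $\theta=0$ gives

$$H=\tfrac23C\,\big(P(\lambda)+O(C)\big),$$

uniformly for $\lambda$ in compact subsets of $[\lambda_0,\infty)$. We have $P'(\lambda_0)<0$ and $P(\lambda)\to\infty$. So, on a fixed interval $[\lambda_0,\lambda_1]$ and for small $C$, the energy takes an interior value below both endpoint values. Being analytic, it has a strict interior minimum of finite order.

*The spectrum at the minimum.* We use a negative-index count in the spirit of [19]. The Hermitian form $q(\xi,\xi')=\langle L\xi,\xi'\rangle$ is positive on a subspace of codimension two. Hence

$$q\le0\ \text{on a subspace}\ \Longrightarrow\ \text{that subspace has dimension at most }2.\tag{18}$$

The operator $JL$ is skew with respect to $q$. Its generalized kernel is a single chain $v_0,\dots,v_{m+1}$, with $JLv_i=v_{i-1}$ and $Lv_0=0$. By Lemma 2, $m\ge2$. For $i+j\le m+1$, skewness gives

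$$q(v_i,v_j)=\pm q(v_0,v_{i+j})=0.$$

If $m\ge3$, then $q$ vanishes on the span of $v_0,v_1,v_2$, contradicting (18). Thus $m=2$.

Now let $JLv=\Lambda v$ with $v\neq0$ and $\Lambda\neq0$. Skewness gives $q(v,v_0)=q(v,v_1)=0$. Applying (18) to the span of $v_0,v_1,v$ shows that $q(v,v)>0$. Since $(\Lambda+\bar\Lambda)q(v,v)=0$, the eigenvalue $\Lambda$ is imaginary.

The spectrum of $\mathcal F$ outside the phonon arcs consists of eigenvalues, because $\mathcal F-\mathcal F_0$ is compact and the arcs have connected complement. This proves property 1.

The identity $q(v,v)=-\Lambda\langle Jv,v\rangle$ shows that the Krein signature of $v$ is determined by the sign of $\operatorname{Im}\Lambda$. The same rule holds for the phonons, whose form $1-\kappa\mathcal S+O(\delta)$ is also positive. This proves property 2.

Property 3 follows from Theorem 1(b). ∎

## 5 Outlook and future directions

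Under the hypotheses above, an extremum of the energy belongs to the unstable side of the stability transition, even when every multiplier lies on the unit circle. The escaping solution is exponentially localized uniformly as $t\to-\infty$, so the mechanism does not rely on radiation.

Several questions remain open here. Theorem 1 does not cover families of constant energy, or points where $H'=H''=0$ and the unit multiplier also has multiplicity above four. Theorem 2 gives only a necessary condition for stability. Theorem 3 concerns small coupling and a local minimum of the energy. At the couplings $C=0.1$ and $C=0.3$ used in [1], Theorem 1 applies once regularity and $H''\ne0$ are checked, which we have not done. It would also be interesting to extend the construction to lattice traveling waves, whose continuous spectrum can reach the critical eigenvalue.
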